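# Transverse generalized metrics for singular Dirac structures: removable singularities and rigidity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ševera and Strobl proved that a regular small Dirac structure in an exact Courant algebroid admits the connections needed to gauge a sigma model if and only if it defines a Dirac–Riemannian foliation. We extend their theorem to singular small Dirac structures in arbitrary Courant algebroids. We then show that their condition, imposed only on the regular locus, already gives smooth connections on the whole manifold when the singularities have sufficiently large depth, and we find the sharp bound. For minimally coupled gaugings, we prove that the connections exist exactly when the data are locally equivalent to an ordinary symmetry. As a by-product, we answer a question of Nahari and Strobl in the smooth category.

## 1. Setting and results

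### 1.1. Setting

Everything is $C^\infty$ unless stated otherwise. Let $(E,\rho,\langle\,,\rangle,[\,,])$ be a Courant algebroid over $M$, with the Dorfman bracket. The operator $\mathrm{ad}_s=[s,\cdot]$ is a derivation of the bundle $E$ over $\rho(s)$. It preserves the pairing, and

$$\mathrm{ad}_{fs}=f\,\mathrm{ad}_s+s\wedge\rho^*df,\qquad (a\wedge b)c:=\langle a,c\rangle b-\langle b,c\rangle a. \tag{1}$$

A *generalized metric* is an orthogonal decomposition $E=V_+\oplus V_-$, and we write $V=V_+$. It is *definite* if $V_+$ is positive definite and $V_-$ is negative definite.

A *small Dirac structure* is a finitely generated, isotropic, involutive submodule $\mathcal D\subset\Gamma(E)$. Locally finitely generated modules are covered by restricting to relatively compact open sets. A *presentation* of $\mathcal D$ is a bundle map $\sigma:L\to E$ with $\sigma(\Gamma(L))=\mathcal D$.

Let $D_x\subset E_x$ be the space of values of $\mathcal D$ at $x$. Let $M_{\rm reg}$ be the dense open set where $\dim D_x$ is locally constant. We call $\mathcal D$ *regular* if $\mathcal D=\Gamma(D)$ for a subbundle $D$.

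For $s\in\mathcal D$, $u\in\Gamma(V_+)$ and $v\in\Gamma(V_-)$, put

$$\beta_\pm(s)=\langle s,\cdot\rangle|_{V_\pm},\qquad T_s(u,v)=\langle[s,u],v\rangle .$$

Then $T_s\in\Gamma(V_+^*\otimes V_-^*)$. Define the submodule

$$\mathcal N_V=\beta_+(\mathcal D)\otimes\Gamma(V_-^*)+\Gamma(V_+^*)\otimes\beta_-(\mathcal D)\ \subset\ \Gamma(V_+^*\otimes V_-^*).$$

An $E$-connection on $L$ is a bilinear operator $\nabla_e\ell$ that is tensorial in $e\in\Gamma(E)$ and satisfies $\nabla_e(f\ell)=f\nabla_e\ell+(\rho(e)f)\ell$. We call it *compatible* if

$$T_{\sigma\ell}(u,v)=\langle\sigma\nabla_v\ell,u\rangle-\langle\sigma\nabla_u\ell,v\rangle . \tag{2}$$

Suppose that $E$ is exact and $V$ is definite, so that $(E,V)$ is given by a Riemannian metric $g$ and a closed 3-form $H$. Since $V_\mp\cong TM$, an $E$-connection is a pair $\nabla^\pm$ of ordinary connections. In a frame with $\sigma\ell_a=X_a+\alpha_a$, equation (2) reads

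$$\mathcal L_{X_a}g+\iota_{X_a}H-d\alpha_a=\sum_b\big(\beta_b^+\otimes\omega_a^{+b}-\omega_a^{-b}\otimes\beta_b^-\big),\qquad \beta^\pm_b=\alpha_b\pm\iota_{X_b}g. \tag{3}$$

These are the conditions of [CDJS] for gauging the sigma model with target $(M,g,H)$.

### 1.2. Known results

For regular $\mathcal D$ and definite $V$, set $V_D=D\oplus(D^\perp\cap V)$. The triple $(E,V,D)$ is a *Dirac–Riemannian foliation* if $[\mathcal D,\Gamma(V_D)]\subset\Gamma(V_D)$. We have $V_D^\perp=D\oplus(D^\perp\cap V_-)$, and $\mathrm{ad}_s$ preserves $\Gamma(D)$ and $\Gamma(D^\perp)$. So, as in [SS], this condition says that the following holds at every $x$:

$$T_s(u,v)=0\quad\text{for all } s\in\mathcal D,\ u\in V_{+,x}\cap D_x^\perp,\ v\in V_{-,x}\cap D_x^\perp. \tag{P$_x$}$$

Condition (P$_x$) also makes sense at singular points, and (2) implies it.

The closest results known to me are the following.

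* Ševera and Strobl [SS, Theorem 4] proved that, for $E$ exact, $V$ definite and $\mathcal D$ regular, a compatible connection on $L=D$ exists if and only if $(E,V,D)$ is a Dirac–Riemannian foliation. The later applications to T-duality in [DMS] also use subbundles.
* Nahari and Strobl [NS1], following Kotov and Strobl [KS], treated singular $\mathcal D=\mathcal F\subset\mathfrak X(M)$ with $H=0$ and $\alpha=0$. A connection then exists if and only if $\mathcal L_Xg^{-1}\in\mathcal F\odot\mathfrak X(M)$ for all $X\in\mathcal F$. Such an $\mathcal F$ is called a *module singular Riemannian foliation* (module SRF). Their example $\langle r^2\partial_\theta\rangle$ on $\mathbb R^2$ satisfies every (P$_x$) but admits no connection.
* Nahari and Strobl asked whether every singular foliation that is Riemannian in Molino's sense has the same leaves as a module SRF. They gave a counterexample among real-analytic modules [NS2].
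* The leaf partition of a singular Riemannian foliation is linearizable around a closed leaf exactly when its infinitesimal foliation is homogeneous [MRS].

### 1.3. New results

For singular $\mathcal D$, the spaces $V_D$ need not form a smooth bundle. We replace $V_D$ by an orbit of generalized metrics.

Let $\mathcal J\subset\Gamma(\mathrm{End}\,E)$ be the module spanned by $\langle s,\cdot\rangle e$ and $\langle e,\cdot\rangle s$, with $s\in\mathcal D$ and $e\in\Gamma(E)$. Put

$$\mathcal K=\{k\in\Gamma(O(E)):k-1\in\mathcal J\}.$$

This is a group (see §2). We call a path in a finitely generated module *smooth* if its coefficients with respect to the generators can be chosen smooth in $(t,x)$. A path $k_t$ in $\mathcal K$ is smooth if $k_t-1$ is smooth in $\mathcal J$.

**Theorem A (the singular equivalence).** *Let $E$ be any Courant algebroid, $V$ a generalized metric of any signature, and $\mathcal D$ any small Dirac structure. The following are equivalent.*

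* (a) *Some presentation of $\mathcal D$ has a compatible connection.*
* (b) *Every presentation of $\mathcal D$ has one.*
* (c) *$T_s\in\mathcal N_V$ for all $s\in\mathcal D$.*
* (d) *The orbit $\mathcal KV$ is $\mathcal D$-invariant, in the following sense. For each compactly supported $s\in\mathcal D$, the flow $\Phi_t$ of $\mathrm{ad}_s$ satisfies $\Phi_tV=k_tV$ for a smooth path $k_t$ in $\mathcal K$ with $k_0=1$.*

*These conditions depend only on the orbit $\mathcal KV$.*

*If $\mathcal D$ is regular, then $\mathcal KV\mapsto V_D$ is a bijection from orbits of definite generalized metrics to subbundles $D\subset W\subset D^\perp$ such that $W/D$ is a definite generalized metric in $D^\perp/D$. For such orbits, (a)–(d) say that $(E,V,D)$ is a Dirac–Riemannian foliation.*

Invariant orbits are therefore the singular version of transverse generalized metrics. The equivalence of (a)–(c) is elementary and follows the pattern of [SS, NS1]. The harder problem is to decide when (c) holds, and the next results address it.

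Let $V$ be definite and fix $x\in M$. Let $\mathcal O$ be the ring of smooth germs at $x$, and let $q=\limsup_{y\to x}\dim D_y$. Let $I_\pm\subset\mathcal O$ be the ideal of $q\times q$ minors of $\beta_\pm\sigma:L\to V_\pm^*$.

**Theorem B (removable singularities).** *Let $E$ be any Courant algebroid and let $V$ be definite. Suppose that for each $x\notin M_{\rm reg}$ there is an integer $p\ge0$ such that:*

1. *the module of germs of $\mathcal D$ at $x$ has a resolution of length $p$ by finite free $\mathcal O$-modules;*
2. *each of $I_+$ and $I_-$ contains a regular sequence of length $2p+3$.*

*Then compatible connections exist on all of $M$ if and only if $(E,V,D)$ is a Dirac–Riemannian foliation over $M_{\rm reg}$.*

*For every $p$, this is false with $2p+2$ in place of $2p+3$. For $p=0$ it is false even among exact Courant algebroids.*

For real-analytic data, hypothesis 2 holds when the complex zero sets of $I_\pm$ have codimension at least $2p+3$. Corollary 3 gives a first-order criterion for smooth data that involves only $\sigma$.

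Now let $E$ be exact. Call $\mathcal D$ *minimally coupled* if locally $H=dB$ and $\alpha=-\iota_XB$ for all $X+\alpha\in\mathcal D$. Equivalently, $E$ is locally the untwisted $TM\oplus T^*M$, with $\mathcal D\subset\mathfrak X(M)$.

**Theorem C (rigidity).** *Let $E$ be exact, $V$ definite and $\mathcal D$ minimally coupled, with arbitrary singularities. Compatible connections exist if and only if every point has a chart $U\subset\mathbb R^l\times\mathbb R^m$, an identification of $E|_U$ with the untwisted $TU\oplus T^*U$, and a Lie subalgebra $\mathfrak h\subset\mathfrak{so}(m)$ such that:*

1. *$\mathcal D|_U$ is generated by the translations of $\mathbb R^l$ and the linear action of $\mathfrak h$ on $\mathbb R^m$;*
2. *the $\mathcal K$-orbit of $V|_U$ contains a generalized metric invariant under $\mathbb R^l\oplus\mathfrak h$.*

For that representative, one can take $\nabla^+=\nabla^-$ to be the trivial connection on $U\times(\mathbb R^l\oplus\mathfrak h)$. A reduction to ordinary isometries was known in the flat-connection setting of non-isometric T-duality [BBKW]. Theorem C assumes nothing about curvature. Example 5 shows that minimal coupling cannot be dropped.

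The key step in its proof is the following result.

**Theorem D (linearization).** *Let $\mathcal F$ be a module SRF, and let $S$ be an embedded submanifold that is open in a leaf. Near $S$, the normal exponential map identifies $\mathcal F$ with a module generated by linear vector fields on the normal bundle that preserve its fibre metric.*

Thus the homogeneity required in [MRS] is automatic for module SRFs, and the module itself is linearized. Corollary 4 deduces the negative answer to the question of Nahari and Strobl for smooth modules.

## 2. Proof of Theorem A

Fix generators $s_1,\dots,s_r$ of $\mathcal D$. By partitions of unity, membership in a finitely generated module of sections is a local property. We use this throughout.

The module $\mathcal J$ is closed under adjoints. By isotropy, it is closed under composition and maps $\mathcal D$ into $\mathcal D$. Hence $\mathcal K$ is a group, and $k\mathcal D=\mathcal D$ for $k\in\mathcal K$. By involutivity, $[\mathrm{ad}_s,\mathcal J]\subset\mathcal J$ for $s\in\mathcal D$.

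For an endomorphism $A$, let $A^V$ be the form $\langle Au,v\rangle$ on $V_+\times V_-$. Then $A^V\in\mathcal N_V$ for all $A\in\mathcal J$. Moreover,

$$(s\wedge e)^V(u,v)=\langle s,u\rangle\langle e,v\rangle-\langle e,u\rangle\langle s,v\rangle. \tag{4}$$

The two components of $e$ can be chosen independently. So every element of $\mathcal N_V$ has the form $(\sum_a s_a\wedge e^a)^V$. By (1) and (4), it suffices to check (c) on generators.

**Lemma 1.** *Let $A_t=\sum_a s_a\wedge e_t^a$, with $e^a_t$ smooth in $(t,x)$. The solution of $\dot k_t=A_tk_t$, $k_0=1$, is a smooth path in $\mathcal K$.*

*Proof.* Since $A_t$ is skew, $k_t$ is orthogonal. Isotropy gives

$$\tfrac{d}{dt}(k_t^{-1}s_b)=\sum_a\langle e^a_t,s_b\rangle\,k_t^{-1}s_a .$$

Solving this linear system shows that $k_t^{-1}s_b$ is a smooth path in $\mathcal D$. Therefore

$$\dot k_t=\sum_a\big(\langle k_t^{-1}s_a,\cdot\rangle e_t^a-\langle k_t^{-1}e_t^a,\cdot\rangle s_a\big)$$

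is a smooth path in $\mathcal J$. Integrate its coefficients in $t$. ∎

**(b)⇒(a)⇒(c).** The first implication is trivial, and the second follows from (2).

**(c)⇒(b).** In a local frame $\ell_a$ of $L$, write

$$T_{\sigma\ell_a}=\sum_b\big(\beta_+(\sigma\ell_b)\otimes\omega_a^{+b}-\omega_a^{-b}\otimes\beta_-(\sigma\ell_b)\big),$$

and put $\nabla_{u+v}\ell_a=\sum_b(\omega_a^{-b}(u)+\omega_a^{+b}(v))\ell_b$. By (1) and (4), the difference of the two sides of (2) is tensorial in $\ell$. So (2) holds locally. Equation (2) is affine in $\nabla$, and a partition of unity glues the local solutions.

**(c)⇒(d).** Choose $A=\sum s_a\wedge e^a$ with $A^V=T_s$. The derivation $\mathrm{ad}_s-A$ preserves $\Gamma(V)$, so its flow $\Psi_t$ preserves $V$.

We let flows act on sections, with $\dot\Phi_t=\Phi_t\,\mathrm{ad}_s$. Both derivations lie over the complete vector field $\rho(s)$, whose flow we call $\phi_t$. Hence $k_t=\Phi_t\Psi_{-t}$ covers the identity, and

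$$k_tV=\Phi_tV,\qquad \dot k_t=\Big(\sum_a\Phi_ts_a\wedge\Phi_te^a\Big)k_t .$$

Write $[s,s_a]=\sum_b c_a^bs_b$. Then $\frac d{dt}\Phi_ts_a=\sum_b(c_a^b\circ\phi_t)\Phi_ts_b$. So $\Phi_ts_a$ is a smooth path in $\mathcal D$, and Lemma 1 applies.

**(d)⇒(c).** Differentiating $\langle k_t^{-1}\Phi_tu,v\rangle=0$ at $t=0$ gives $T_s=(\dot k_0)^V\in\mathcal N_V$. Cutoff functions and locality extend this to all $s\in\mathcal D$.

**Dependence on the orbit.** For $k\in\mathcal K$,

$$\langle[s,ku],kv\rangle=T_s(u,v)+\langle k^{-1}[\mathrm{ad}_s,k]u,v\rangle ,$$

and $k^{-1}[\mathrm{ad}_s,k]\in\mathcal J$. Since $k\mathcal D=\mathcal D$, the map $k$ identifies $\mathcal N_V$ with $\mathcal N_{kV}$. Thus (c) holds for $V$ if and only if it holds for $kV$.

**The regular case.** Here $\mathcal J=\{A:AD^\perp\subset D\}$. It follows that $(kV)_D=k(V_D)=V_D$ for $k\in\mathcal K$.

Let $V$ be definite, and let $R$ act as $\pm1$ on $V_\pm$. The form $\gamma_V=\langle\cdot,R\,\cdot\rangle|_D$ is positive definite, so the isotropic bundle $RD$ is dual to $D$. Also,

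$$(D\oplus RD)^\perp=(V_+\cap D^\perp)\oplus(V_-\cap D^\perp)\cong D^\perp/D.$$

We obtain an isometry $i_V:D\oplus D^*\oplus D^\perp/D\to E$ that maps $\mathrm{graph}(\gamma_V)\oplus V_D/D$ onto $V$. Replacing $V_D/D$ by any given $W/D$ proves surjectivity.

Suppose that $V'_D=V_D$. Choose an automorphism $a$ of $D$ carrying $\gamma_V$ to $\gamma_{V'}$. Then $i_{V'}\circ(a\oplus(a^*)^{-1}\oplus1)\circ i_V^{-1}$ lies in $\mathcal K$ and maps $V$ to $V'$. This proves injectivity.

Finally, $\beta_\pm(D)$ are subbundles with annihilators $V_\pm\cap D^\perp$. So (c) is equivalent to (P$_x$) for all $x$. ∎

## 3. Removable singularities

### 3.1. Proof of the equivalence in Theorem B

Necessity is clear. For sufficiency, assume (P$_y$) for all $y\in M_{\rm reg}$. By Theorem A and locality, it is enough to prove (c) for germs at a point $x\notin M_{\rm reg}$.

We show that the obstruction is a torsion element, and then that there is no such torsion. The second part adapts the Peskine–Szpiro acyclicity lemma [PS] to the non-Noetherian ring $\mathcal O$. Related ideas are Auslander's study of torsion in tensor products [Au] and the de Rham–Saito division lemma [Sa].

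Let $P_\pm$ be the free module of germs of sections of $V_\pm^*$. Put $b_\pm=\beta_\pm\sigma$ and $Q_\pm=P_\pm/\operatorname{im}b_\pm$. Condition (c) at $x$ says that the class

$$[T_s]\in Q_+\otimes_{\mathcal O}Q_-$$

vanishes for every $s\in\mathcal D$.

An isotropic vector in $V_\mp$ is zero, so $\beta_\pm$ is injective on $\mathcal D$. By hypothesis 1, each $Q_\pm$ therefore has a finite free resolution of length $p+1$.

**Step 1: $I_+$ kills $\mathrm{Tor}_i(Q_+,Q_-)$ for $i>0$, and $I_+I_-$ kills $[T_s]$.**

Let $\delta_\pm$ be a $q\times q$ minor of $b_\pm$. Let $\tau_\pm$ be the adjugate of the corresponding block, extended by zero. All minors of size $q+1$ vanish near $x$. By the formula for bordered determinants,

$$b_\pm\tau_\pm b_\pm=\delta_\pm b_\pm .$$

So the endomorphism $\pi_\pm=\delta_\pm-b_\pm\tau_\pm$ of $P_\pm$ kills $\operatorname{im}b_\pm$ and induces multiplication by $\delta_\pm$ on $Q_\pm$. In particular, multiplication by $\delta_+$ on $Q_+$ factors through the free module $P_+$. This proves the claim about Tor.

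The transposes $\pi_\pm^*$ take values in $V_\pm\cap D^\perp$ at every nearby point. Hence

$$(\pi_+\otimes\pi_-)T_s=T_s(\pi_+^*\,\cdot\,,\pi_-^*\,\cdot\,)$$

vanishes on $M_{\rm reg}$, and so vanishes identically by density. Its class is $\delta_+\delta_-[T_s]$, which proves the second claim.

**Step 2: the depth of $Q_-$.**

Call an $\mathcal O$-module *negligible* if $I_+I_-$ kills it. Write $\operatorname{depth}B\ge d$ if $\mathrm{Ext}^i(N,B)=0$ for all negligible $N$ and all $i<d$. For an exact sequence $0\to B'\to B\to B''\to0$, the long exact sequence gives

$$\operatorname{depth}B'\ge d+1\ \text{ and }\ \operatorname{depth}B\ge d\quad\Longrightarrow\quad\operatorname{depth}B''\ge d. \tag{5}$$

If a $B$-regular sequence $f_1,\dots,f_d$ kills $N$, then $\mathrm{Ext}^i(N,B)=0$ for $i<d$. Indeed, $f_1$ acts by zero on Ext, so $\mathrm{Ext}^{i-1}(N,B/f_1B)\to\mathrm{Ext}^i(N,B)$ is onto, and induction on $d$ applies.

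A negligible module $N$ has the submodule $I_-N$, killed by $I_+$, with quotient killed by $I_-$. Hypothesis 2 therefore gives $\operatorname{depth}\mathcal O\ge2p+3$. Applying (5) along the resolution of $Q_-$ yields

$$\operatorname{depth}Q_-\ge p+2 .$$

**Step 3: the depth of $Q_+\otimes Q_-$.**

Tensor the free resolution of $Q_+$ with $Q_-$. This gives a complex $0\to C_{p+1}\to\dots\to C_0$. Each $C_i$ is a finite sum of copies of $Q_-$, so it has depth at least $p+2$. By Step 1, the homology $H_i$ is negligible for $i>0$.

Put $B_i=\operatorname{coker}(C_{i+1}\to C_i)$. We prove that $\operatorname{depth}B_i\ge i+1$ by descending induction. This holds for $B_{p+1}=C_{p+1}$.

Suppose it holds for some $i\ge1$. The negligible submodule $H_i\subset B_i$ is zero, because $\mathrm{Hom}(H_i,B_i)=0$. Hence

$$0\to B_i\to C_{i-1}\to B_{i-1}\to0$$

is exact, and (5) gives $\operatorname{depth}B_{i-1}\ge i$.

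Thus $B_0=Q_+\otimes Q_-$ has no nonzero negligible submodule. By Step 1, $[T_s]=0$. ∎

### 3.2. Checking the hypotheses

We use two theorems of Malgrange [Ma, Ch. VI, §1].

* **(M1)** The ring of smooth germs is flat over the ring of real-analytic germs.
* **(M2)** For $U\subset\mathbb R^n$ open, a submodule of $C^\infty(U)^N$ generated by finitely many real-analytic maps is closed in the $C^\infty$ topology.

**Remark 2.** Suppose that $b_\pm$ are real-analytic matrices, and that the complex zero sets of their $q\times q$ minors have codimension at least $d$. The analytic local ring is Cohen–Macaulay, so each ideal of minors contains a regular sequence of length $d$. By (M1), this sequence stays regular in $\mathcal O$.

For smooth data there is a criterion independent of $V$. Suppose that $\sigma$ is injective on a dense set, and that its kernel has dimension at most one everywhere. Let $Z$ be the set where $\sigma$ is not injective. For $x\in Z$, choose a section $\ell$ with $0\neq\ell(x)\in\ker\sigma_x$. Let $c(x)$ be the rank of the derivative of $\sigma\ell$, viewed as a map $T_xM\to E_x/D_x$.

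**Corollary 3.** *In this situation, let $V$ be any definite generalized metric.*

1. *If $c\ge3$ on $Z$, compatible connections exist if and only if $(E,V,D)$ is a Dirac–Riemannian foliation over $M\setminus Z$.*
2. *If $Z$ is a submanifold of codimension $c(x)$ at each $x\in Z$, compatible connections exist if and only if* (P$_x$) *holds at every point of $M$.*

*Proof.* Fix $x\in Z$ and complete $\ell$ to a frame of $L$. The other frame vectors have independent images under $b_\pm$. Hence $Q_\pm\cong\mathcal O^{n_\pm}/\mathcal Of_\pm$, where $f_\pm$ is $b_\pm\ell$ modulo those images. The entries of $f_\pm$ generate $I_\pm$.

Let $w\in E_x$ be a directional derivative of $\sigma\ell$ at $x$. Taylor expansion of the isotropy conditions shows that $D_x+\mathbb Rw$ is isotropic. So $\beta_\pm$ is injective on this space, and $\beta_\pm(w)\in\beta_\pm(D_x)$ if and only if $w\in D_x$. Thus $df_\pm(x)$ has rank $c=c(x)$.

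If $c\geq3$, each $I_\pm$ contains three members of a coordinate system. They form a regular sequence by Hadamard's lemma. Since $\mathcal D\cong\Gamma(L)$, §3.1 applies with $p=0$. This proves part 1, and part 2 at points with $c\ge3$.

For the rest of part 2, let $Z=\{z_1=\dots=z_c=0\}$ with $c\le2$. Hadamard's lemma gives $f_\pm=\sum z_if_{\pm,i}$, with the $f_{\pm,i}(x)$ independent. So $Q_\pm$ is the sum of a free module and

$$Q=\mathcal O^c/\mathcal Oz,\qquad z=(z_1,\dots,z_c).$$

The conditions (P$_y$) say that $[T_s]$ vanishes in the fibre at every nearby point $y$. It suffices to show that elements of $Q$ and of $Q\otimes Q$ with this property are zero.

For $c=1$, both modules are $\mathcal O/(z_1)$, and this is Hadamard's lemma.

Let $c=2$. If $(a_1,a_2)$ vanishes in every fibre of $Q$, then $a_1z_2=a_2z_1$, so it is a multiple of $z$. If a matrix $t$ vanishes in every fibre of $Q\otimes Q$, then $t|_Z=0$ and

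$$t_{11}z_2^2-(t_{12}+t_{21})z_1z_2+t_{22}z_1^2=0 .$$

Hence $t_{11}=a_1z_1$, $t_{22}=a_2z_2$ and $t_{12}+t_{21}=a_1z_2+a_2z_1$ for smooth $a_1,a_2$. It follows that $t-a\otimes z=f\,e_1\wedge e_2$ with $f|_Z=0$, so that $f\in(z_1,z_2)$. Finally, $z_1e_1\wedge e_2=z\wedge e_2$ and $z_2e_1\wedge e_2=e_1\wedge z$. So $t$ is zero in $Q\otimes Q$. ∎

### 3.3. Sharpness

**An exact example with $p=0$.** On the Euclidean plane with $H=0$, let $\mathcal D$ be generated by $\alpha=x\,dy-y\,dx$. This module is free, and $I_\pm=(x,y)$. The form $T_\alpha=-2\,dx\wedge dy$ vanishes on $\ker\alpha\times\ker\alpha$ away from the origin. At the origin $D_0=0$ and $T_\alpha\ne0$. So (P$_0$) fails, and no compatible connection exists.

**Examples for every $p$.** Let $n=2p+2$ and $M=\mathbb R^n$. Put $\Lambda=\Lambda^{p+1}\mathbb R^n$ and $F=\Lambda\oplus\Lambda$.

Let $\tau\in\Lambda\otimes\Lambda$ be the image of a volume element under the natural comultiplication $\Lambda^n\mathbb R^n\to\Lambda\otimes\Lambda$. It is nonzero. Using the two summands of $F$, regard it as an element $\phi\in\Lambda^2F\subset\mathfrak{so}(F\oplus F^*)$.

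Form the quadratic Lie algebra

$$\mathfrak e=F\oplus F^*\oplus\mathbb Rz\oplus\mathbb Rz^*$$

with the duality pairing, $z^*$ central, and

$$[z,a]=\phi a,\qquad[a,b]=\langle\phi a,b\rangle z^*\qquad(a,b\in F\oplus F^*).$$

Let $E=M\times\mathfrak e$ with zero anchor. Let $V_\pm$ be the graphs of $\pm$ a Euclidean metric on $F\oplus\mathbb Rz$ for which $z\perp F$.

Let $\mathcal D$ be generated by $z$ and by the sections $x\mapsto x\wedge\lambda$, for $\lambda\in\Lambda^p\mathbb R^n$, in both summands of $F$. These generators span an isotropic module. They commute because $\phi F=0$. So $\mathcal D$ is a small Dirac structure, regular away from $0$.

The truncated Koszul complex gives a free resolution of length $p$. The polynomial matrices $b_\pm$ have constant rank on $\mathbb C^n\setminus\{0\}$. By Remark 2, $I_\pm$ contain regular sequences of length $2p+2$.

For $x\neq0$ we have $\Lambda/(x\wedge\Lambda^p\mathbb R^n)=\Lambda^{p+1}(\mathbb R^n/\mathbb Rx)$. The image of $\tau$ in the tensor square of this space is zero, because $\Lambda^n(\mathbb R^n/\mathbb Rx)=0$. Hence $\phi\in D_x\wedge F$, and $\langle\phi b,c\rangle=0$ for $b,c\in D_x^\perp$.

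The 3-form $\langle[a,b],c\rangle$ is the cyclic sum of $\langle z^*,a\rangle\langle\phi b,c\rangle$. It therefore vanishes on $D_x^\perp$, and (P$_x$) holds for all $x\ne0$.

At the origin, $D_0=\mathbb Rz$. Take $u\in V_+$ and $v\in V_-$ lying in $F\oplus F^*\subset D_0^\perp$. Their $F^*$-components are arbitrary, so $T_z(u,v)=\langle\phi u,v\rangle$ is not identically zero. Thus (P$_0$) fails. This completes the proof of Theorem B. ∎

## 4. Linearization and rigidity

### 4.1. Proof of Theorem D

We use the Hamiltonian description of module SRFs from [NS1], where it is shown that the geodesic flow preserves the ideal generated by $\mathcal F$ on $T^*M$.

Let $G$ be the inverse metric, and let $X_1,\dots,X_r$ generate $\mathcal F$. On $\pi:T^*M\to M$, put

$$h(\xi)=\tfrac12G(\xi,\xi),\qquad J_a(\xi)=\xi(X_a).$$

Let $\Xi$ and $Y_a$ be the Hamiltonian vector fields of $h$ and $J_a$. Thus $\Xi$ generates the geodesic flow $\varphi_t$, and $Y_a$ is the cotangent lift of $X_a$. The hypothesis $\mathcal L_{X_a}G\in\mathcal F\odot\mathfrak X(M)$ gives smooth functions $w_a^b$ with

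$$\Xi J_a=-Y_ah=\sum_bw_a^bJ_b. \tag{6}$$

Solve this linear system along the flow. On the open domain of $\varphi_1$ we obtain a smooth invertible matrix $(\mu_a^b)$ with

$$J_a\circ\varphi_1=\sum_b\mu_a^bJ_b .$$

Since $\varphi_1$ is symplectic, $\varphi_1^*Y_a$ is the Hamiltonian vector field of the right-hand side. Therefore

$$\varphi_1^*Y_a=\sum_b\mu_a^bY_b\quad\text{at points where all }J_b\text{ vanish}. \tag{7}$$

Let $N\subset T^*M$ be the conormal bundle of $S$. Each $X_b$ is tangent to $S$. So $J_b$ vanishes on $N$, and $Y_b$ restricts to a linear vector field on the bundle $N\to S$. By (6), this vector field preserves $h|_N$.

The map $\psi=\pi\circ\varphi_1|_N$ is the normal exponential map, a diffeomorphism near the zero section. Applying $d(\pi\circ\varphi_1)$ to (7) gives

$$\psi^*X_a=\sum_b\mu_a^b\,Y_b|_N .$$

Since $\mu$ is invertible, the fields $Y_b|_N$ generate $\psi^*\mathcal F$. ∎

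**The local form.** Fix $x\in S$ and put $l=\dim S$. After a constant linear change of generators, $X_1,\dots,X_l$ give a basis of $T_xS$, and the others vanish at $x$.

A field $\sum f^aY_a$ is tangent to the fibre $N_x\cong\mathbb R^m$ exactly when $f^1,\dots,f^l$ vanish on it. So the restrictions to $N_x$ of such fields are generated by the skew-symmetric linear fields $Y_a|_{N_x}$ with $a>l$.

Let $\mathfrak h\subset\mathfrak{so}(m)$ be their real span. The bracket of two of them lies in the module they generate. It is linear, so taking linear parts at $0$ shows that it lies in $\mathfrak h$. Thus $\mathfrak h$ is a Lie algebra.

The splitting theorem for singular foliations [AS, AZ] says that, near $x$, the module $\mathcal F$ is the product of $\mathfrak X(\mathbb R^l)$ with the module induced in this way on any transversal complementary to the leaf. Hence there are coordinates $(y,z)\in\mathbb R^l\times\mathbb R^m$ centred at $x$ in which

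$$\mathcal F=\big\langle\partial_{y^1},\dots,\partial_{y^l},\ (Az)\cdot\partial_z\ \ (A\in\mathfrak h)\big\rangle. \tag{8}$$

**Corollary 4.** *The smooth module SRFs on Euclidean $\mathbb R^m$ having $\{0\}$ as a leaf are exactly the modules generated by Lie subalgebras of $\mathfrak{so}(m)$. In particular, no smooth module SRF on Euclidean $\mathbb R^{16}$ has the leaves of the octonionic Hopf foliation.*

*Proof.* Apply the proof above with $S=\{0\}$ on any ball centred at $0$. There $\psi$ is the identity. So $\mathcal F$ is generated on every such ball by the Lie algebra $\mathfrak h$ of its linear parts at $0$. The converse is clear.

The leaves are then the orbits of a connected Lie subgroup of $SO(m)$. The octonionic Hopf fibration is not of this form [GWZ]. ∎

The octonionic Hopf leaves do come from a singular foliation that is Riemannian in Molino's sense [NS2]. So the question of Nahari and Strobl has a negative answer in the smooth category.

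### 4.2. Proof of Theorem C

Suppose first that the local models exist. For the invariant representative, $T_s=0$ on the generators, so (c) holds. By Theorem A, (c) holds for $V|_U$. By locality it holds on $M$.

Conversely, assume (c). Work locally in the untwisted $TM\oplus T^*M$, with $\mathcal D=\mathcal F\subset\mathfrak X$ and pairing $\langle X+\xi,Y+\eta\rangle=\xi(Y)+\eta(X)$.

**Step 1: the module.** Since $V$ is definite, there is a tensor $\mathcal E\in\Gamma(TM\otimes TM)$ with positive definite symmetric part $G$ such that

$$V_+=\{\xi_+=\mathcal E(\xi,\cdot)+\xi\},\qquad V_-=\{\eta_-=-\mathcal E(\cdot,\eta)+\eta\}.$$

For $X\in\mathcal F$ we have $[X,\xi_+]=(\mathcal L_X\xi)_++(\mathcal L_X\mathcal E)(\xi,\cdot)$. Hence

$$T_X(\xi_+,\eta_-)=(\mathcal L_X\mathcal E)(\xi,\eta),\qquad\langle X,\xi_\pm\rangle=\xi(X).$$

So (c) becomes

$$\mathcal L_X\mathcal E\in\mathcal N:=\mathcal F\otimes\mathfrak X+\mathfrak X\otimes\mathcal F\qquad(X\in\mathcal F). \tag{9}$$

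The symmetric part of (9) says that $\mathcal F$ is a module SRF for the metric $G^{-1}$. We therefore obtain coordinates (8) on a product $U$ of two balls. This proves assertion 1.

**Step 2: an invariant tensor.** In these coordinates, $\mathcal N$ has finitely many polynomial generators that do not depend on $y$. By (M2), it is closed.

Put $\mathcal E_0(y,z)=\mathcal E(0,z)$. By (9),

$$\mathcal E-\mathcal E_0=\sum_iy^i\int_0^1(\partial_{y^i}\mathcal E)(ty,z)\,dt\ \in\ \mathcal N .$$

Since $\mathcal L_X\mathcal N\subset\mathcal N$ for $X\in\mathcal F$, the tensor $\mathcal E_0$ also satisfies (9).

Let $\mathsf H\subset SO(m)$ be the connected subgroup with Lie algebra $\mathfrak h$. It need not be closed. It preserves $\mathcal F$, and hence $\mathcal N$. For $A\in\mathfrak h$ with vector field $X_A$,

$$(e^A)^*\mathcal E_0-\mathcal E_0=\int_0^1(e^{tA})^*\mathcal L_{X_A}\mathcal E_0\,dt\ \in\ \mathcal N .$$

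Taking products gives $a^*\mathcal E_0-\mathcal E_0\in\mathcal N$ for all $a\in\mathsf H$. Since $\mathcal N$ is closed, the same holds for all $a$ in the compact closure $\overline{\mathsf H}$. Using normalized Haar measure, define

$$\mathcal E'=\int_{\overline{\mathsf H}}a^*\mathcal E_0\,da .$$

This tensor is invariant under $\mathbb R^l\oplus\mathfrak h$, and its symmetric part is positive definite. Closedness of $\mathcal N$ gives $\mathcal E'-\mathcal E\in\mathcal N$.

**Step 3: the two metrics lie in one orbit.** Let $X_a$ be the generators in (8), and write

$$\mathcal E'-\mathcal E=\sum_a(X_a\otimes Z^a+\tilde Z^a\otimes X_a).$$

For $t\in[0,1]$, the tensor $\mathcal E+t(\mathcal E'-\mathcal E)$ defines a definite generalized metric $V^t$, with sections $\xi_+^t$ and $\eta_-^t$. Define $e^a_t\in\Gamma(E|_U)$ by

$$\langle e_t^a,\eta_-^t\rangle=\eta(Z^a),\qquad\langle e_t^a,\xi_+^t\rangle=-\xi(\tilde Z^a),$$

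and put $A_t=\sum X_a\wedge e_t^a$. By (4),

$$\langle A_t\xi_+^t,\eta_-^t\rangle=(\mathcal E'-\mathcal E)(\xi,\eta)=\langle\partial_t\xi_+^t,\eta_-^t\rangle .$$

So $\partial_t-A_t$ preserves time-dependent sections of $V^t$. The path $k_t\in\mathcal K$ of Lemma 1 therefore satisfies $k_tV=V^t$. The generalized metric $k_1V$ is invariant, which proves assertion 2. ∎

**Example 5 (minimal coupling cannot be dropped).** On the Euclidean plane with $H=0$, let $\mathcal D$ be generated by the isotropic section

$$s=r^2\partial_\theta+d(r^2).$$

The anchor is injective on every $D_x$. With $\vartheta=x\,dy-y\,dx$, we have $\beta^\pm=d(r^2)\pm r^2\vartheta$ and

$$T_s=d(r^2)\otimes\vartheta+\vartheta\otimes d(r^2)=\beta^+\otimes\vartheta+\vartheta\otimes\beta^- .$$

So (3) holds with $\omega^\pm=\pm\vartheta$. However, every vector field in $\rho(\mathcal D)$ has zero 1-jet at the origin. Hence $\rho(\mathcal D)$ is not generated near $0$ by Killing fields of any Riemannian metric.

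## References

* **[AS]** I. Androulidakis, G. Skandalis, *The holonomy groupoid of a singular foliation*, J. Reine Angew. Math. 626 (2009).
* **[AZ]** I. Androulidakis, M. Zambon, *Smoothness of holonomy covers for singular foliations and essential isotropy*, Math. Z. 275 (2013).
* **[Au]** M. Auslander, *Modules over unramified regular local rings*, Illinois J. Math. 5 (1961).
* **[BBKW]** P. Bouwknegt, M. Bugden, C. Klimčík, K. Wright, *Hidden isometry of "T-duality without isometry"*, JHEP 08 (2017) 116.
* **[CDJS]** A. Chatzistavrakidis, A. Deser, L. Jonke, T. Strobl, *Strings in singular space-times and their universal gauge theory*, Ann. Henri Poincaré 18 (2017); arXiv:1608.03250.
* **[DMS]** T. C. De Fraja, V. E. Marotta, R. J. Szabo, *T-dualities and Courant algebroid relations*, arXiv:2308.15147.
* **[GWZ]** H. Gluck, F. Warner, W. Ziller, *The geometry of the Hopf fibrations*, Enseign. Math. 32 (1986).
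* **[KS]** A. Kotov, T. Strobl, *Lie algebroids, gauge theories, and compatible geometrical structures*, Rev. Math. Phys. 31 (2019).
* **[Ma]** B. Malgrange, *Ideals of Differentiable Functions*, Oxford University Press, 1966.
* **[MRS]** M. de Melo, L. Ribeiro dos Santos, I. Struchiner, *Reeb stability for singular Riemannian foliations*, arXiv:2611.33609.
* **[NS1]** H. Nahari, T. Strobl, *Singular Riemannian foliations and $\mathcal I$-Poisson manifolds*, arXiv:2210.17306.
* **[NS2]** H. Nahari, T. Strobl, *The minimal Lie groupoid and infinity algebroid of the singular octonionic Hopf foliation*, arXiv:2412.21135.
* **[PS]** C. Peskine, L. Szpiro, *Dimension projective finie et cohomologie locale*, Publ. Math. IHÉS 42 (1973).
* **[Sa]** K. Saito, *On a generalization of de-Rham lemma*, Ann. Inst. Fourier 26 (1976).
* **[SS]** P. Ševera, T. Strobl, *Transverse generalized metrics and 2d sigma models*, J. Geom. Phys. 146 (2019); arXiv:1901.08904.
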